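\documentclass[a4paper,12pt]{article}
\usepackage[textwidth=145mm, top=25mm, bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\begin{document}

\title{Likelihood ratios and divergences of Poisson point patterns
from Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of Leskel\"a's formula for the likelihood
ratio of two Poisson point patterns with sigma-finite intensity measures on an
arbitrary measurable space. The almost sure convergence that is needed to write
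the formula down turns out to be enough to prove it. Fatou's lemma is applied
once to the initial factors of an infinite product and once to the remaining
factors, and this replaces uniform integrability, martingale convergence, and
$L^2$ estimates of densities. The same argument identifies the R\'enyi
divergences of the two laws with the Tsallis divergences of their intensity
measures.
\end{abstract}

\noindent
{\bf Keywords:} Poisson random measure, likelihood ratio, Hellinger distance,
R\'enyi divergence, infinite product

\section{Introduction}

Let $P_\la$ and $P_\mu$ be the laws of Poisson point patterns (PPs) on a
measurable space $S$, with intensity measures related by $d\la = \phi\,d\mu$.
If a pattern $\eta$ is observed only in a window $B$ where both measures are
finite, then the likelihood ratio equals
\begin{equation}
 \label{eq:Window}
 \exp\Big( \int_B \log\phi \, d\eta + \int_B (1-\phi)\, d\mu \Big).
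\end{equation}
Letting the window grow to $S$ raises two questions. The first is whether
\eqref{eq:Window} converges, given that its two integrals need not converge
separately. The second is whether the limit still has mean one under $P_\mu$.

These questions have been studied for a long time. Brown \cite{Brown} gave a
criterion for absolute continuity. A version of his result in
\cite[Proposition 2.1]{Last} obtains the density as a limit of
\eqref{eq:Window} under the restriction $\int (\phi-1)^2 d\mu < \infty$, which
makes these ratios bounded in $L^2$. Kakutani's method for product measures
\cite{Kakutani} proceeds instead by showing that the square roots of the ratios
form a Cauchy sequence in $L^2$. Criteria in terms of the Hellinger distance
are due to Liese \cite{Liese} and Takahashi \cite{Takahashi}, and Liese and
Lorz \cite{LieseLorz} treat Hellinger integrals and the law of the
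log-likelihood ratio on arbitrary state spaces. On nonatomic standard spaces,
Danilenko, Kosloff, and Roy \cite[Section 3]{DKR} represent the density by
extending the coherent vectors of Fock space.

Leskel\"a \cite[Theorem 4.4]{Leskela} presents an explicit formula that is
valid on every measurable space, under the sharp condition
$\int (\sqrt\phi-1)^2 d\mu < \infty$. His proof derives the density for finite
intensities from the mixed binomial representation, identifies its limit, and
then exchanges the limit with an expectation. The last step is where the second
question arises, and it needs more justification than is given there
(Remark~\ref{rem:Gap}).

\subsection{Main contributions}

This article proves Leskel\"a's formula at full strength
(Theorem~\ref{the:Density}) by observing that the answer to the first question
also settles the second. Write the limit as $L = L_n L_n'$, where $L_n$ is the
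ratio \eqref{eq:Window} of the $n$th window and $L_n'$ is the contribution from
outside it. The factors are independent and $E L_n = 1$, so that $E L_n' = EL$
for every $n$. Since $L_n \to L$ and $L_n' \to 1$ almost surely, Fatou's lemma
gives both
\[
 E L \le \liminf_{n} E L_n = 1
 \qquad\text{and}\qquad
 1 \le \liminf_{n} E L_n' = EL.
\]
The only estimates that remain are those showing that the terms of the formula
exist. Finite intensities, unbounded $\phi$, and zeros of $\phi$ are all covered
by a single computation, and absolute continuity is obtained along with the
density. The same device proves the other main result of \cite{Leskela}, the
R\'enyi divergence formula (Theorem~\ref{the:Renyi}), without appealing to a
tensorisation theorem for infinite products.

The theorems themselves are not new. The four-term splitting of the exponent,
its convergence by Kolmogorov's criterion, and the use of Laplace functionals
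and of a dominating Poisson law all follow \cite{Leskela}. The Fatou argument is
recorded as Lemma~\ref{the:Product}, for whose statement no priority is claimed:
for factors of mean one it can be deduced from Kakutani's theorem, and a related
result for stochastic exponentials with independent increments appears in
\cite{CernyRuf}. The contribution is the reduction of both theorems to this
lemma, which is proved here in a few lines.

\subsection{Outline}

Section~\ref{sec:Preliminaries} fixes notation and lists the textbook facts that
are used. Sections~\ref{sec:LR} and~\ref{sec:Divergences} state the two
theorems, Section~\ref{sec:Proofs} proves them, and
Section~\ref{sec:Conclusions} contains closing remarks.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{Measures}

Throughout, $\la$ and $\mu$ are sigma-finite measures on an arbitrary measurable
space $S$, and all sets and functions are measurable. Densities take values in
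$\R_+ = [0,\infty)$, and we set $\log 0 = -\infty$ and $e^{-\infty} = 0$. If
$f,g$ are densities of $\la,\mu$ with respect to a sigma-finite measure $\nu$,
the \emph{Hellinger distance} is given by
$H^2(\la,\mu) = \frac12 \int_S (\sqrt f - \sqrt g)^2 \, d\nu$.

\subsection{Poisson PPs}

Let $N(S)$ consist of the countable sums of finite integer-valued measures on
$S$, with the sigma-algebra generated by the counts $\eta \mapsto \eta(B)$.
Under the \emph{Poisson PP distribution} $P_\mu$ on $N(S)$, the counts of
disjoint sets are independent and $\eta(B)$ is Poisson distributed with mean
$\mu(B)$. Expectation under $P_\mu$ is written $E_\mu$. We use three standard
properties.
\begin{itemize}
\item[(P1)] The restrictions of $\eta$ to disjoint sets $B_1,B_2,\dots$ are
independent, with laws $P_{\mu(\,\cdot\,\cap B_k)}$
\cite[Theorem 5.2]{LastPenrose}.
\item[(P2)] $P_\mu$ is the only probability measure on $N(S)$ under which
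$\exp(-\int u \, d\eta)$ has mean $\exp \int (e^{-u}-1) \, d\mu$ for every
$u \colon S \to \R_+$ \cite[Proposition 2.10, Theorem 3.9]{LastPenrose}.
\item[(P3)] If $\mu(B) < \infty$ and $v$ is bounded on $B$, then
$\int_B v \, d\eta$ has mean $\int_B v \, d\mu$ and variance
$\int_B v^2 \, d\mu$ \cite[Section 3.2]{Kingman}.
\end{itemize}
We also use Kolmogorov's criterion: a series of independent centred random
variables with summable variances converges almost surely
\cite[Lemma 4.16]{Kallenberg}.

\section{Likelihood ratios of Poisson PPs}
\label{sec:LR}

Fix any sets $S_n \uparrow S$ with $\mu(S_n) < \infty$. As in \cite{Leskela},
the \emph{compensated integral} $\int_A v \, d(\eta-\mu)$ means the limit of
$\int_{A \cap S_n} v \, d\eta - \int_{A \cap S_n} v \, d\mu$ as $n \to \infty$.

\begin{theorem}[{\cite[Theorem 4.4]{Leskela}}]
\label{the:Density}
Suppose that $\la \ll \mu$ and $H(\la,\mu) < \infty$. Put
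$\phi = \frac{d\la}{d\mu}$, $A = \{ |\log\phi| \le 1 \}$, and
$M = \{\eta \in N(S) \colon \eta\{\phi = 0\} = 0\}$. Then for $P_\mu$-almost
every $\eta \in M$, all four terms of
\begin{equation}
 \label{eq:Exponent}
 \begin{aligned}
 \ell(\eta)
 &= \int_A \log\phi \, d(\eta-\mu) + \int_{A^c} \log\phi \, d\eta \\
 &\qquad + \int_A (\log\phi + 1 - \phi) \, d\mu + \int_{A^c} (1-\phi) \, d\mu
 \end{aligned}
\end{equation}
exist in $\R$. Moreover, $P_\la \ll P_\mu$ and
\[
 \frac{dP_\la}{dP_\mu}(\eta) = 1_M(\eta) \, e^{\ell(\eta)}.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:DensityProof}.
\end{proof}

\begin{remark}
\label{rem:Gap}
In the arXiv version of \cite{Leskela}, the passage to the limit rests on
Lemma~A.3, which infers $\int f_n \to \int f$ from $f_n \to f$, $g_n \to g$,
$|f_n| \le g_n$, and $\sup_n \int g_n < \infty$. This fails for
$f_n = g_n = n 1_{(0,1/n)}$ on the unit interval. The missing hypothesis
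$\int g_n \to \int g$ amounts, in that application, to the claim that the
limiting ratio has mean one. The proof below supplies this claim.
\end{remark}

\section{Information divergences of Poisson PPs}
\label{sec:Divergences}

This section is not needed for the proof of Theorem~\ref{the:Density}.

\subsection{Definitions}

For $s,t \in \R_+$ and $\al \in \R_+ \setminus \{1\}$, let
$m_\al(s,t) = s^\al t^{1-\al}$, read as $0$ when $s=0$ (also for $\al=0$) and as
$\infty$ when $\al > 1$ and $s > 0 = t$. Put
\[
 \psi_\al(s,t) = \frac{\al s + (1-\al) t - m_\al(s,t)}{1-\al},
 \qquad
 \psi_1(s,t) = s \log \frac{s}{t} + t - s,
\]
where $\psi_1(0,t) = t$, and $\psi_1(s,0) = \infty$ for $s>0$. The
\emph{Tsallis divergence} is
\[
 T_\al(\la \| \mu) = \int_S \psi_\al(f,g) \, d\nu.
\]
Because $\psi_\al$ is homogeneous of degree one, the choice of $\nu$ is
immaterial. For probability measures $P,Q$ with densities $p,q$, write
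$Z_\al(P\|Q) = \int m_\al(p,q)$. The \emph{R\'enyi divergence} is
$R_\al(P\|Q) = \frac{1}{\al-1} \log Z_\al(P\|Q)$ for $\al \ne 1$, and
$R_1(P\|Q) = T_1(P\|Q)$ is the Kullback--Leibler divergence.

For $s,t > 0$, the number $\psi_\al(s,t) + s - t$ is the difference quotient at
$1$ of the convex function $\al \mapsto s^\al t^{1-\al}$, and $\psi_0(s,t) = 0$.
Hence $\psi_\al$ is nonnegative and nondecreasing in $\al$, and
$\psi_\al \uparrow \psi_1$ as $\al \uparrow 1$. The same holds by inspection when
$st=0$. Combining monotonicity with
$\psi_{1/2}(s,t) = (\sqrt s - \sqrt t)^2$ and, for $0 < \al < \frac12$, with
$(1-\al)\psi_\al(s,t) = \al \psi_{1-\al}(t,s)$, we obtain
\begin{equation}
 \label{eq:TsallisHellinger}
 T_\al(\la\|\mu) \ge 2 \min(\al,1) \, H^2(\la,\mu), \qquad \al > 0.
\end{equation}

\subsection{Divergences and absolute continuity}

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{Leskela}}]
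\label{the:Renyi}
For all sigma-finite $\la,\mu$ and all $\al \in (0,\infty)$,
\[
 R_\al(P_\la \| P_\mu) = T_\al(\la \| \mu).
\]
The identity extends to $\al = 0$ when $T_\beta(\la\|\mu) < \infty$ for some
$\beta > 0$. If $H(\la,\mu) = \infty$, then $P_\la$ and $P_\mu$ are mutually
singular.
\end{theorem}
\begin{proof}
Section~\ref{sec:RenyiProof}.
\end{proof}

\begin{remark}
If $P_\la \ll P_\mu$, then $H(\la,\mu) < \infty$ by the last assertion, and
$\la \ll \mu$ because $P_\la\{\eta(B) > 0\} = 1 - e^{-\la(B)}$. Thus
Theorem~\ref{the:Density} applies whenever a likelihood ratio exists.
\end{remark}

\section{Proofs}
\label{sec:Proofs}

\subsection{Proof of Theorem~\ref{the:Density}}
\label{sec:DensityProof}

The first lemma is the familiar generating functional of a finite Poisson PP.

\begin{lemma}
\label{the:Generating}
Let $\mu(B) < \infty$ and $h \colon S \to \R_+$. Then $P_\mu$-almost surely,
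$\int_B \log h \, d\eta$ is real if $\eta(B \cap \{h=0\}) = 0$ and equals
$-\infty$ otherwise. Furthermore,
\[
 E_\mu \exp \int_B \log h \, d\eta = \exp \int_B (h-1) \, d\mu \in (0,\infty].
\]
\end{lemma}
\begin{proof}
Almost surely $\eta(B) < \infty$. The image under $h$ of $\eta(\,\cdot\,\cap B)$
is then a finite sum of Dirac masses $\sum_i \delta_{t_i}$ on $\R_+$, and
$\int_B \log h \, d\eta = \sum_i \log t_i$. This gives the first claim. For
simple $h$, the formula follows from the independence of the counts and
$E_\mu t^{\eta(D)} = e^{(t-1)\mu(D)}$ for $D \subset B$. For general $h$, apply
monotone convergence to $\min(j, 2^{-j} \lfloor 2^j h \rfloor) \uparrow h$.
\end{proof}

Call a series $\sum_k y_k$ with terms in $[-\infty,\infty)$
\emph{eventually convergent} if $\sum_{k>n} y_k$ converges in $\R$ for some $n$.
Such a series has a sum in $[-\infty,\infty)$, and its remainders tend to zero.

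\begin{lemma}
\label{the:Product}
Let $Y_1,Y_2,\dots$ be independent random variables in $[-\infty,\infty)$ whose
series is almost surely eventually convergent. Then, in $[0,\infty]$,
\[
 E \exp \sum_{k=1}^\infty Y_k = \lim_{n \to \infty} \prod_{k=1}^n E e^{Y_k}.
\]
\end{lemma}
\begin{proof}
Write $X = \exp \sum_k Y_k$ as the product of the independent factors
$X_n = \exp \sum_{k \le n} Y_k$ and $X_n' = \exp \sum_{k > n} Y_k$. Almost surely
$X_n \to X$ and $X_n' \to 1$, so Fatou's lemma yields
\[
 E X \le \liminf_n E X_n
 \qquad\text{and}\qquad
 1 \le \liminf_n E X_n'.
\]
By the second inequality, for each $c \in (0,1)$ we have
$EX = E X_n \, E X_n' \ge c \, E X_n$ for all large $n$. Hence
$\limsup_n E X_n \le EX$, and so $E X_n = \prod_{k \le n} E e^{Y_k}$ converges to
$EX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Density}]
(i) \emph{The formula is well defined.}
The ratio of $\log^2 t + |\log t + 1 - t|$ to $(\sqrt t - 1)^2$ is bounded on
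$[e^{-1},e]$, since it extends continuously to $t=1$ with value $6$. The ratio of
$1+t$ to $(\sqrt t - 1)^2$ is bounded on $[0,e^{-1}] \cup [e,\infty)$, since it
is continuous there and tends to $1$ at infinity. Because
$\int (\sqrt\phi - 1)^2 d\mu < \infty$, it follows that
\begin{equation}
 \label{eq:Integrable}
 \int_A \big( \log^2 \phi + |\log\phi + 1 - \phi| \big) \, d\mu
 + \int_{A^c} (1+\phi) \, d\mu < \infty.
\end{equation}
In particular, $\phi$ is $\mu$-integrable on each of the sets
$D_k = S_k \setminus S_{k-1}$, where $S_0 = \emptyset$. Under $P_\mu$, the random
variables
\begin{equation}
 \label{eq:Y}
 Y_k = \int_{D_k} \log\phi \, d\eta + \int_{D_k} (1-\phi) \, d\mu
\end{equation}
take values in $[-\infty,\infty)$ and are independent by (P1). Splitting $D_k$
along $A$ gives
\begin{align*}
 Y_k
 &= \int_{A \cap D_k} \log\phi \, d(\eta-\mu)
  + \int_{A^c \cap D_k} \log\phi \, d\eta \\
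 &\qquad + \int_{A \cap D_k} (\log\phi + 1 - \phi) \, d\mu
  + \int_{A^c \cap D_k} (1-\phi) \, d\mu.
\end{align*}
Sum each of the four terms over $k$, using \eqref{eq:Integrable}. The first
series converges almost surely by (P1), (P3), and Kolmogorov's criterion. The
second almost surely has only finitely many nonzero terms because
$\mu(A^c) < \infty$; by Lemma~\ref{the:Generating}, its sum is real on $M$ and
$-\infty$ off $M$. The last two converge absolutely. The four sums are the terms
of \eqref{eq:Exponent}. Therefore, almost surely, $\sum_k Y_k$ is eventually
convergent and
\[
 L := \exp \sum_k Y_k = 1_M \, e^{\ell}.
\]

(ii) \emph{The formula gives a density.}
Let $u \colon S \to \R_+$ vanish outside some $S_n$. The random variables
$Y_k - \int_{D_k} u \, d\eta$ are independent and agree with $Y_k$ for $k > n$,
so Lemma~\ref{the:Product} applies to them. Lemma~\ref{the:Generating} with
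$h = \phi e^{-u}$ shows that
\[
 E_\mu \exp\Big( Y_k - \int_{D_k} u \, d\eta \Big)
 = \exp \int_{D_k} ( \phi e^{-u} - \phi ) \, d\mu
 = \exp \int_{D_k} ( e^{-u} - 1 ) \, d\la,
\]
and hence
\begin{equation}
 \label{eq:Laplace}
 E_\mu \Big[ L \, \exp\Big( - \int_S u \, d\eta \Big) \Big]
 = \exp \int_S ( e^{-u} - 1 ) \, d\la.
\end{equation}
The choice $u = 0$ shows that $L \, dP_\mu$ is a probability measure. For
arbitrary $u \colon S \to \R_+$, apply \eqref{eq:Laplace} to $u 1_{S_n}$ and let
$n \to \infty$, using domination by $L$ on the left and monotone convergence on
the right. Thus \eqref{eq:Laplace} holds for all $u$, and
$L \, dP_\mu = dP_\la$ by (P2).
\end{proof}

\subsection{Proof of Theorem~\ref{the:Renyi}}
\label{sec:RenyiProof}

\begin{proof}[Proof of Theorem~\ref{the:Renyi}]
(i) \emph{Finite Hellinger distance and $\al \in \R_+ \setminus \{1\}$.}
By \eqref{eq:TsallisHellinger}, this case includes the claim for $\al=0$. Let
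$\nu$ be the measure whose density with respect to $\la+\mu$ is the maximum of
the densities of $\la$ and $\mu$. We may then choose $f = \frac{d\la}{d\nu}$ and
$g = \frac{d\mu}{d\nu}$ with $\max(f,g) = 1$, so that
\[
 (\sqrt f - 1)^2 + (\sqrt g - 1)^2 = (\sqrt f - \sqrt g)^2.
\]
Hence $H(\la,\nu)$ and $H(\mu,\nu)$ are finite. Partition $S$ into sets $D_k$ of
finite $\nu$-measure, and define $U_k$ and $V_k$ by \eqref{eq:Y} with
$(\phi,\mu)$ replaced by $(f,\nu)$ and $(g,\nu)$. By
Section~\ref{sec:DensityProof}, both series are $P_\nu$-almost surely eventually
convergent, and $F = \exp \sum_k U_k$ and $G = \exp \sum_k V_k$ are densities of
$P_\la$ and $P_\mu$ with respect to $P_\nu$.

Suppose first that $\al > 1$ and $\nu\{g=0\} > 0$. Since $f=1$ on $\{g=0\}$, we
have $T_\al(\la\|\mu) = \infty$. The event $\eta\{g=0\} > 0$ is null for $P_\mu$
but not for $P_\la$, so $R_\al(P_\la\|P_\mu) = \infty$ as well. For $\al > 1$ we
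may therefore assume that $g > 0$ everywhere, after a change on a null set.

Now $h = m_\al(f,g)$ is finite and vanishes exactly where $fg = 0$. Consider the
independent random variables
\[
 W_k = \int_{D_k} \log h \, d\eta
 + \int_{D_k} \big( 1 - \al f - (1-\al) g \big) \, d\nu.
\]
We have $W_k = \al U_k + (1-\al) V_k$ when $U_k$ and $V_k$ are both real, and
$W_k = -\infty$ otherwise. Thus, almost surely, $\sum_k W_k$ is eventually
convergent and $\exp \sum_k W_k = m_\al(F,G)$. Lemma~\ref{the:Generating} gives
$E_\nu e^{W_k} = \exp\big( (\al-1) \int_{D_k} \psi_\al(f,g) \, d\nu \big)$, and
Lemma~\ref{the:Product} yields the claim in the form
\begin{equation}
 \label{eq:Z}
 Z_\al(P_\la \| P_\mu) = E_\nu \, m_\al(F,G) = e^{(\al-1) T_\al(\la\|\mu)}.
\end{equation}

(ii) \emph{Finite Hellinger distance and $\al = 1$.}
For $\beta \in (0,1)$, formula \eqref{eq:Z} shows that
\[
 T_\beta(P_\la \| P_\mu)
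 = \frac{1 - Z_\beta(P_\la \| P_\mu)}{1-\beta}
 = \int_0^{T_\beta(\la\|\mu)} e^{-(1-\beta) r} \, dr.
\]
Let $\beta \uparrow 1$. Since $\psi_\beta \uparrow \psi_1$, monotone convergence
on both sides gives $R_1(P_\la\|P_\mu) = T_1(\la\|\mu)$.

(iii) \emph{Infinite Hellinger distance.}
Let $\la_n,\mu_n$ be the restrictions of $\la,\mu$ to sets $B_n \uparrow S$ of
finite $(\la+\mu)$-measure, and let $p_n,q_n$ be densities of
$P_{\la_n},P_{\mu_n}$ with respect to their sum. Let $C_n$ be the event that the
restriction of $\eta$ to $B_n$ lies in $\{p_n > q_n\}$. By (P1) and \eqref{eq:Z}
with $\al = \frac12$,
\[
 P_\la(C_n^c) + P_\mu(C_n)
 = \int \min(p_n,q_n)
 \le \int \sqrt{p_n q_n}
 = e^{-H^2(\la_n,\mu_n)}
 \to 0.
\]
If $p,q$ are densities of $P_\la,P_\mu$ with respect to their sum, then the left
side is at least $\int \min(p,q)$. Hence $pq = 0$ almost everywhere. The laws are
thus mutually singular, and $R_\al(P_\la\|P_\mu) = \infty$ for every $\al$. By
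\eqref{eq:TsallisHellinger}, also $T_\al(\la\|\mu) = \infty$ for every $\al > 0$.
\end{proof}

\section{Conclusions}
\label{sec:Conclusions}

The Hellinger condition enters the proof of the likelihood ratio formula at one
point only, where it makes the exponent converge. After that, independence
prevents any loss of mass, and expectations of the resulting infinite products
can be evaluated factor by factor. One such evaluation gives the Laplace
functional and hence the density, and another gives the R\'enyi divergences.

\end{document}
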